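# Testing for high-dimensional network parameters in auto-regressive models without stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Available tests for the coefficients of a high-dimensional auto-regressive model require the process to be stable, or to have unit roots of a restricted form. We show that first-order models need no such assumption. Given one trajectory of length $T$ from a network of $M$ nodes with sub-Gaussian noise, we construct a $\chi^2$ test for any fixed set of edges. It is valid uniformly over stable, unit-root and explosive dynamics, and over all initial values. Only the tested nodes are constrained: their outgoing weights are bounded, and their Markov blankets have at most $s$ nodes with $s\log(MT)=o(\sqrt T)$. The rest of the network may be dense, arbitrarily ill-conditioned or unobserved. For models of order $p$ the same holds at lag $p$. Lower lags can be tested when the process grows like $e^{o(\sqrt T)}$, if $s$ is bounded. Lower bounds show that both the sparsity condition and this growth condition are sharp. The main tool is a new self-normalized inequality for linear families of sub-Gaussian designs, with no dependence on scale or condition number.

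## 1 Introduction

Vector auto-regressive models are a standard description of influence in a network, with uses in macroeconomics, neuroscience and control. The model of order $p$ is

$$X_t=\sum_{\ell=1}^pA(\ell)X_{t-\ell}+\operatorname{diag}(\sigma)\,\epsilon_t,\qquad X_t\in\mathbb R^M. \tag{1}$$

A nonzero entry $A(\ell)_{ij}$ means that node $j$ acts on node $i$ with delay $\ell$. The basic inferential question is whether a given entry is zero, when the number of nodes $M$ may far exceed the sample size $T$.

Zheng and Raskutti (2018) answered this question for sub-Gaussian noise by extending the decorrelated score test of Ning and Liu (2017). Their test needs the system to be uniformly stable, and it needs sparse rows in the inverse of the stationary covariance. These conditions involve the dynamics of the whole network, although the question concerns two nodes. They fail, for example, when any part of the network has a unit root.

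There are real obstacles to removing stability. For $p=1$ and $A(1)=1.1I_2$, least squares is already inconsistent (Phillips and Magdalinos, 2013; Sarkar and Rakhlin, 2019). The usual martingale bounds contain a log-determinant that can be of order $T$. For general predictable designs, no useful scale-free bound exists in dimension two or more (Chen, Qian, Rakhlin and Zhivotovskiy, 2026).

We regress each tested node on both the past and the future. Whatever the dynamics, the population residual is a short moving average of the noise, uncorrelated with every other observation. With Gaussian noise it is independent of those observations. With sub-Gaussian noise it is only uncorrelated with them, and the design may have an exponentially large condition number. The main technical step is to show that zero correlation suffices. Our contributions are the following.

- **A test without stability.** We give a $\chi^2$ test and confidence regions for the coefficients at lag $p$, hence for all coefficients when $p=1$, with no condition on the roots. The error of the $\chi^2$ approximation is $O\big((s\log(MT)+\log^3T)/\sqrt T\big)$.
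- **A test for all lags.** A variant covers every lag under a growth condition. The condition allows unit roots, cointegration and mild explosion.
- **Matching lower bounds.** For $p=1$, the minimax detectable edge strength is $T^{-1/2}+s\log M/T$, with or without stability. For $p=2$, explosive growth can make Granger causality untestable.
- **A scale-free concentration inequality.** It controls least squares on any design that is an affine function of independent sub-Gaussian variables.

### 1.1 Related Work

Most high-dimensional inference for (1) assumes stability or weak dependence. Besides Zheng and Raskutti (2018), this includes Neykov et al. (2018), Krampe, Kreiss and Paparoditis (2018), and Adamek, Smeekes and Wilms (2023). Deshpande, Javanmard and Mehrabi (2019) weaken the conditions on the inverse covariance for stationary Gaussian models. Deb, Kim and Basu (2026) treat spectral precision matrices of stationary series.

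The closest nonstationary result is that of Hecq, Margaritella and Smeekes (2023). They combine the lag augmentation of Toda and Yamamoto (1995) with double selection. They allow integration of order up to two, under high-level conditions on the first-stage estimators. Gao, Lee, Mei and Shi (2024) allow local-to-unity regressors. Our one-sided test is a relative of these methods. In fixed dimension, Holberg and Ditlevsen (2023) give uniform inference for a class of non-explosive systems, and Magdalinos and Petrova (2022) cover stable, unit and explosive values of a scalar root. For estimation, Simchowitz et al. (2018) remove mixing assumptions in low dimension, while the sparse results of Basu and Michailidis (2015) and Fattahi, Matni and Sojoudi (2019) assume stability. We know of no published high-dimensional test that allows arbitrary roots, even for Gaussian noise.

Several of our ingredients are known. Two-sided auto-regressions go back to Ogawara (1951), and Dufour and Torrès (2000) used them for exact inference in possibly nonstationary Gaussian models. Our loss function is that of Liu and Luo (2015). Our bias correction has the form used by Janková and van de Geer (2015). Misra, Vuffray and Lokhov (2020) used subset search to avoid condition numbers in i.i.d. Gaussian graphical models. Bounding capacity by counting sign patterns follows Goldberg and Jerrum (1995). The sparsity lower bound adapts arguments of Ren et al. (2015) and Cai and Guo (2017).

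### 1.2 Organization of the Paper

Section 2 defines the tests. Section 3 states the guarantees and the lower bounds. Section 4 presents the key lemmas and proves the two main theorems. The remaining proofs are in the appendices.

### 1.3 Notation

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $h[a]$ for coordinate $a$ of a vector $h$. The central and noncentral $\chi^2_d$ distribution functions are $F_d$ and $F_{d,\|\mu\|^2}$. A centered variable $\xi$ has *scale factor* $\tau$ if $\mathbb Ee^{\lambda\xi}\le e^{\tau^2\lambda^2/2}$ for all $\lambda$. Positive constants $c,C$ may change from line to line. They depend only on the quantities $p,d,K,\tau$ introduced below.

## 2 Problem Setup

We observe $X_1,\dots,X_T$ from (1), with $p$ known and $T>3p$. The variables $\epsilon_{t,k}$, $t\ge1$, are independent and centered, with variance one and scale factor $\tau$. Their laws may depend on $k$ but not on $t$. The scales $\sigma_k>0$ are unknown. The initial values $X_{1-p},\dots,X_0$ are arbitrary and independent of the noise, and covariances are taken conditionally on them.

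With $B_0=\operatorname{diag}(\sigma)^{-1}$ and $B_\ell=-B_0A(\ell)$, the model reads

$$\sum_{m=0}^pB_mX_{t-m}=\epsilon_t. \tag{2}$$

Fix a set $D$ of $d$ triples $(i,j,\ell)$, and let $J$ be the set of nodes that occur in it. Put

$$\theta=\big(A(\ell)_{ij}/\sigma_i^2\big)_{(i,j,\ell)\in D}.$$

We test $\mathcal H_0:\theta=0$, which says that all the selected coefficients vanish. When the noise has unit variance, $\theta$ is the vector of these coefficients.

### 2.1 Parameter space

Call $j$ a *parent* of $i$, and $i$ a *child* of $j$, if $A(\ell)_{ij}\ne0$ for some $\ell$. The *Markov blanket* $\mathcal N_j$ consists of $j$, its parents, its children, and the parents of its children. Let $\Omega(s)$ be the class of systems such that

$$|\mathcal N_j|\le s,\qquad \sigma_j\le K,\qquad \sum_{m=0}^p\|B_me_j\|\le K\qquad\text{for every }j\in J. \tag{3}$$

Nothing is assumed about the roots of the system or about the other nodes.

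### 2.2 Decorrelated residuals

Define

$$v_{t,j}=\sum_{k=0}^p(B_ke_j)^\top\epsilon_{t+k}.$$

Stack (2) over a long horizon as $\mathbf B\mathbf X=\boldsymbol\epsilon+\mathbf c$. Here $\mathbf B$ is block triangular and invertible, and $\mathbf c$ depends only on the initial values. The $v_{t,j}$ are entries of $\mathbf B^\top\boldsymbol\epsilon$, and $\operatorname{Cov}(\mathbf X,\mathbf B^\top\boldsymbol\epsilon)=\mathbf B^{-1}\mathbf B=I$. Hence, for every system and all $t,t'\ge1$,

$$\operatorname{Cov}(X_{t,k},v_{t',j})=\mathbf 1\{t=t',\,k=j\}. \tag{4}$$

Let $w=3p+1$, $n=T-3p$, and $Z_t=(X_t^\top,\dots,X_{t-3p}^\top)^\top$ for $w\le t\le T$. Let $\mathbf Z$ be the matrix with the $n$ rows $Z_t^\top$. The coordinates of $Z_t$ are indexed by *sites*: site $a=(m,j)$ holds $X_{t-m,j}$. For $m\le2p$ put

$$u_{t,a}=\sum_{k=0}^{\min(m,p)}(B_ke_j)^\top\epsilon_{t-m+k},\qquad u_a=(u_{t,a})_{t=w}^T.$$

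This is $v_{t-m,j}$ with the noise after time $t$ removed. Nothing is removed if $m\ge p$. By (2) and (4),

$$u_{t,a}=\phi_a^\top Z_t,\qquad \operatorname{Cov}(Z_t,u_{t,a})=e_a, \tag{5}$$

where the deterministic vector $\phi_a$ is supported on the sites of the nodes in $\mathcal N_j$.

To each triple $(i,j,\ell)\in D$ we attach the sites $a=(q,i)$ and $b=(q+\ell,j)$. There are two choices of $q$.

- The **two-sided test** takes $q=p$. It applies when every triple has $\ell=p$.
- The **one-sided test** takes $q=0$. It applies to any lags.

In either case $u_{t,a}$ and $u_{t,b}$ share only the noise at time $t-q$. Together with (5), this gives

$$\phi_a[b]=\phi_b[a]=\mathbb E\,u_{t,a}u_{t,b}=-A(\ell)_{ij}/\sigma_i^2. \tag{6}$$

### 2.3 Test Statistic

For each site in use, let

$$\hat\phi_a\in\arg\min\Big\{\tfrac12\|\mathbf Zh\|^2-n\,h[a]\ :\ h\text{ is supported on at most }s\text{ nodes}\Big\}. \tag{7}$$

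Up to scaling, this is the best subset regression of site $a$ on the other sites. For each triple in $D$, define

$$\hat\psi_t=(\hat\phi_a^\top Z_t)(\hat\phi_b^\top Z_t),\qquad \hat\theta=\frac1n\sum_t\hat\psi_t-\hat\phi_a[b]-\hat\phi_b[a],$$

and collect these into vectors $\hat\psi_t,\hat\theta\in\mathbb R^d$. Let $\hat\psi_\bullet$ be the average of the $\hat\psi_t$, and set

$$\hat\Gamma=\frac1n\sum_{|t-t'|\le2p}(\hat\psi_t-\hat\psi_\bullet)(\hat\psi_{t'}-\hat\psi_\bullet)^\top,\qquad \hat U(\theta_0)=n(\hat\theta-\theta_0)^\top\hat\Gamma^{-1}(\hat\theta-\theta_0).$$

The test rejects when $\hat U_T=\hat U(0)$ exceeds the $1-\alpha$ quantile of $\chi^2_d$. If (7) has no minimizer or $\hat\Gamma$ is not positive definite, the affected quantities are set to zero.

The population counterparts are $\psi_t=(u_{t,a}u_{t,b})_D$ and $\Gamma=\sum_{|k|\le2p}\operatorname{Cov}(\psi_t,\psi_{t+k})$. The sequence $\psi_t$ is stationary and $2p$-dependent, even when $X_t$ explodes.

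## 3 Theoretical guarantee

We measure the growth of the process by

$$G=\log\Big(e+\beta^2\sum_{t=1}^T\mathbb E\|X_t\|^2\Big),\qquad \beta=\sum_{m=0}^p\|B_m\|.$$

If the coefficients, scales, inverse scales, initial values and impulse responses are polynomially bounded in $MT$, then $G=O(\log(MT))$. Define

$$r=\begin{cases}s\log(MT)&\text{for the two-sided test},\\ s\,(\log(MT)+G)&\text{for the one-sided test},\end{cases}\qquad\qquad \eta=\frac{r+\log^3T}{\sqrt T}.$$

Neither test needs $G$ to be known, and the guarantees for the two-sided test do not involve it.

### 3.1 Uniform convergence under null hypothesis

**Theorem 3.1.** *For either test and every system in $\Omega(s)$,*

$$\sup_x\big|\mathbb P(\hat U(\theta)\le x)-F_d(x)\big|\le C\eta.$$

*In particular, this bound holds for $\hat U_T$ under $\mathcal H_0$.*

**Remark 3.1.** For stable systems with row sparsity $\rho$ and inverse covariance sparsity $s'$, Zheng and Raskutti obtain the rate $T^{-1/8}+((s'\vee\rho)\log M/\sqrt T)^{1/2}+M^{-c}$. Neither their sparsity condition nor (3) implies the other. For $p=1$, unit variances and symmetric $A$, the stationary inverse covariance is $I-A^2$, so both conditions essentially count the nodes within two steps. For a general network of bounded degree, blankets stay bounded, while the inverse covariance can be dense.

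**Remark 3.2.** The two-sided test tolerates any finite number of hidden nodes outside the blankets of $J$, with $M$ then counting only the observed nodes. The proof is unchanged, because Lemma 4.1 does not depend on the dimension of the noise.

### 3.2 Uniform convergence under alternative hypothesis

**Theorem 3.2.** *For either test and every system in $\Omega(s)$, we have $cI\preceq\Gamma\preceq CI$. Moreover, with $\mu=\sqrt n\,\Gamma^{-1/2}\theta$:*

1. $\sup_x|\mathbb P(\hat U_T\le x)-F_{d,\|\mu\|^2}(x)|\le C(1+\|\mu\|)\eta$.
2. *For $x\ge0$,* $\ \mathbb P(\hat U_T\le x)\le C\eta+1-F_d\big((\|\mu\|-2\sqrt x-1)_+^2\big)$.
3. *If $r\le cT$, then for every $y\ge1$,*
$$\mathbb P\Big(\|\hat\theta-\theta\|>C\Big(\frac y{\sqrt T}+\frac rT\Big)\Big)\le\frac1{y^2}+\frac CT.$$

So when $r=o(\sqrt T)$, the test has nontrivial power at distance $T^{-1/2}$, and its power tends to one at larger distances. For larger $r$, part 3 shows that thresholding $\|\hat\theta\|$ detects alternatives of order $r/T$.

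### 3.3 Feasible Estimators

Solving (7) takes $M^s$ least squares fits, which is polynomial for networks of bounded degree. If the sample variances are moderate, a convex program can be used for any $s$.

**Theorem 3.3.** *Suppose in addition that $\beta\le K$ and $G\le K\log(MT)$. Suppose also that $\max_k\sum_tX_{t,k}^2\le\Lambda T$ with probability at least $1-1/T$, where $\Lambda\ge1$. Replace (7) by*

$$\hat\phi_a\in\arg\min_h\ \tfrac12\|\mathbf Zh\|^2-n\,h[a]+\lambda\|h\|_1,\qquad\lambda=C_\lambda\sqrt{\Lambda T\log(MT)},$$

*with $C_\lambda$ a sufficiently large constant. Then Theorems 3.1 and 3.2 hold with $r=\Lambda s\log(MT)$, and with constants that also depend on $C_\lambda$.*

### 3.4 Confidence Region

By Theorem 3.1, the ellipsoid $\{\theta_0:\hat U(\theta_0)\le F_d^{-1}(1-\alpha)\}$ covers $\theta$ with probability $1-\alpha+O(\eta)$, uniformly over $\Omega(s)$. When $\eta\to0$, its diameter is $O_{\mathbb P}(T^{-1/2})$. The estimator also gives a simultaneous bound for the whole network.

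**Corollary 3.1.** *Let $p=1$, let (3) hold for every node, and let $s\log(MT)\le cT$. With probability at least $1-C/(MT)$, the two-sided estimator satisfies*

$$\max_{i,j}\Big|\hat\theta_{ij}-\frac{A(1)_{ij}}{\sigma_i^2}\Big|\le C\sqrt{\frac{\log(MT)}T}+C\,\frac{s\log(MT)}T.$$

### 3.5 Lower bounds

In this subsection the noise is Gaussian, $\sigma_k=1$ is known for all $k$, and $K\ge4$. The *risk* of a test is the sum of its worst-case type I and type II errors.

**Theorem 3.4.** *Let $p=1$, $i\neq j$, $s\ge4$, $M\ge s^3$ and $s\log M\le T$. Over the stable systems in $\Omega(s)$, every test of $A(1)_{ij}=0$ against $A(1)_{ij}\ge c\,s\log M/T$ has risk at least $1-CM^{-1/12}$.*

Comparing $A(1)=0$ with a single entry of size $c/\sqrt T$ gives the usual parametric lower bound. Suppose that $M$ is also at least a fixed power of $T$, and that $s\log M\le cT$. Then Theorems 3.2 and 3.4 show that the minimax separation rate is

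$$T^{-1/2}+s\log M/T,$$

both over all of $\Omega(s)$ and over its stable members. Thus stability does not improve the minimax rate, and the sparsity condition cannot be relaxed in this range.

**Theorem 3.5.** *Let $p=2$, $M=4$ and $1<\lambda\le2$. Consider the systems in $\Omega(4)$ with $G\le C(T\log\lambda+\log T)$. Over this class, every test of $A(1)_{12}=A(2)_{12}=0$ against $A(1)_{12}=\lambda-1/\lambda$ has risk at least $1-C/T$.*

With $\lambda=2$, a coefficient of size $3/2$ is undetectable. So the guarantee of the two-sided test cannot extend to lower lags. With $\log\lambda\asymp G/T$ and $C\log T\le G\le T$, coefficients of order $G/T$ are undetectable. For bounded $s$, this matches the dependence on $G$ in Theorem 3.2.

### 3.6 Special case: AR(1)

Let $p=1$, $A=A(1)$ and $\sigma_k=1$. Then

$$v_{t,j}=\big((I+A^\top A)X_t-AX_{t-1}-A^\top X_{t+1}\big)_j.$$

For a single edge with $i\ne j$ and $A_{ij}=0$, the two-sided estimator has asymptotic variance

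$$\Gamma=(1+\|Ae_i\|^2)(1+\|Ae_j\|^2)+2A_{ii}A_{jj}.$$

The same formula holds whether the system is stable or explosive. It is at least one, whereas the efficient variance in a stable system is at most one. The test is therefore minimax in rate, but it is not efficient at each fixed system.

## 4 Proof Overview

### 4.1 Key Lemmas

The first lemma is the main technical result. It places no restriction on the size or conditioning of the design.

**Lemma 4.1 (Scale-free inequality).** *Let $\xi\in\mathbb R^N$ have independent centered coordinates with variance one and scale factor $\tau$. Let $U\in\mathbb R^{n\times N}$ satisfy $\|U\|\le1$. Let $h\mapsto L_h\in\mathbb R^{n\times N}$ and $h\mapsto m_h\in\mathbb R^n$ be deterministic linear maps on $\mathbb R^k$, and put $x_h=L_h\xi+m_h$.*

*If $k\log(2n)\le y\le n$, then with probability at least $1-Ce^{-y}$,*

$$\big|\langle U\xi,x_h\rangle-\operatorname{tr}(L_hU^\top)\big|\le C\sqrt y\,\|x_h\|+Cy\,\|L_hU^\top\|\qquad\text{for all }h\in\mathbb R^k.$$

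*The constant depends only on $\tau$.*

A net over $h$ cannot prove this, because a tiny change in $h$ can change $x_h$ enormously. We instead split off about $y$ leading singular directions of $L_h$ with a resolvent. The resulting matrices are bounded rational functions of $h$. Their covering number is therefore controlled by their degree, whatever the size of their coefficients.

The matrix $L_hU^\top$ is the cross-covariance of the design and the residual. For ordinary auto-regression it contains the impulse responses, which may explode. For the two-sided residual, (4) makes it a band matrix with entries taken from $h$. This gives part (a) of the next lemma.

**Lemma 4.2 (Deviation bound).** *Let $a=(m,j)$ with $m\le2p$ and $\sum_k\|B_ke_j\|\le K$, and let $s\ge1$. Suppose that either*

*(a) $m\ge p$ and $r=s\log(MT)$, or*

*(b) $r=s(\log(MT)+G)$.*

*If $r\le cT$, then with probability at least $1-C(MT)^{-3}$, every $h$ supported on at most $2s$ nodes satisfies*

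$$\big|\langle u_a,\mathbf Zh\rangle-n\,h[a]\big|\le C\sqrt r\,\|\mathbf Zh\|. \tag{8}$$

*In case (b), also $\|\mathbf Zh\|^2\ge cn\|h\|^2/\beta^2$ for all such $h$.*

**Lemma 4.3 (Estimation error).** *Let the system belong to $\Omega(s)$, let $r\le cT$, and put $\delta_a=\hat\phi_a-\phi_a$. With probability at least $1-C(MT)^{-3}$, all sites $a,b$ in use satisfy*

$$\|\mathbf Z\delta_a\|^2\le Cr,\qquad\big|\langle u_b,\mathbf Z\delta_a\rangle-n\,\delta_a[b]\big|\le Cr. \tag{9}$$

**Lemma 4.4 (Gaussian approximation).** *For systems in $\Omega(s)$, we have $cI\preceq\Gamma\preceq CI$. Let $W=n^{-1/2}\Gamma^{-1/2}\sum_t(\psi_t-\mathbb E\psi_t)$ and $N_d\sim\mathcal N(0,I_d)$. Then*

$$\sup_{S\text{ convex}}\big|\mathbb P(W\in S)-\mathbb P(N_d\in S)\big|\le C\log^3T/\sqrt T.$$

*If $\eta\le c$, then $\|\hat\Gamma-\Gamma\|\le C\eta$ on the event (9), outside an event of probability $C/T$.*

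### 4.2 Proof of Theorem 3.1

Fix a triple with sites $a,b$. Substitute $\mathbf Z\hat\phi_a=u_a+\mathbf Z\delta_a$, and likewise for $b$, in the definition of $\hat\theta$. By (6), the corresponding coordinate satisfies

$$\begin{aligned}n(\hat\theta-\theta)={}&\sum_t(\psi_t-\mathbb E\psi_t)+\big(\langle u_a,\mathbf Z\delta_b\rangle-n\,\delta_b[a]\big)\\&+\big(\langle u_b,\mathbf Z\delta_a\rangle-n\,\delta_a[b]\big)+\langle\mathbf Z\delta_a,\mathbf Z\delta_b\rangle.\end{aligned}$$

On the event (9), it follows that

$$\Big\|\hat\theta-\theta-\frac1n\sum_t(\psi_t-\mathbb E\psi_t)\Big\|\le\frac{Cr}T. \tag{10}$$

We may assume $\eta\le c$, since the claim is otherwise trivial. Fix $\theta_0$ and put $\mu=\sqrt n\,\Gamma^{-1/2}(\theta-\theta_0)$. By (10) and Lemma 4.4, with probability at least $1-C/T$,

$$(1-\varepsilon)\big(\|W+\mu\|-\varepsilon\big)\le\hat U(\theta_0)^{1/2}\le(1+\varepsilon)\big(\|W+\mu\|+\varepsilon\big), \tag{11}$$

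where $\varepsilon=C\eta\le1/4$. Balls are convex. So, up to an error $C\eta$, Lemma 4.4 places $\mathbb P(\hat U(\theta_0)\le x)$ between the two numbers

$$\mathbb P\Big(\|N_d+\mu\|\le\frac{\sqrt x}{1\pm\varepsilon}\mp\varepsilon\Big).$$

The inner and outer $\varepsilon$-shells of a convex set have standard Gaussian measure at most $4d^{1/4}\varepsilon$ (Ball, 1993). Hence the additive term can be dropped at cost $C\varepsilon$. By Pinsker's inequality, the laws of $N_d+\mu$ and $(1\pm\varepsilon)(N_d+\mu)$ are within $C\varepsilon(1+\|\mu\|)$ in total variation. Therefore

$$\sup_x\big|\mathbb P(\hat U(\theta_0)\le x)-F_{d,\|\mu\|^2}(x)\big|\le C(1+\|\mu\|)\eta. \tag{12}$$

Taking $\theta_0=\theta$ proves the theorem. ∎

### 4.3 Proof of Theorem 3.2 and Corollary 3.1

The bounds on $\Gamma$ are in Lemma 4.4. Part 1 is (12) with $\theta_0=0$.

On the event (11), $\hat U_T\le x$ implies $\|W\|\ge\|\mu\|-2\sqrt x-1$. Lemma 4.4 then gives part 2.

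The bound (10) needs only $r\le cT$. Chebyshev's inequality for the $2p$-dependent sum gives part 3.

For the corollary, split that sum into $2p+1$ sums of independent sub-exponential variables. By Bernstein's inequality, the average is at most $C\sqrt{\log(MT)/T}$ in absolute value, outside probability $C(MT)^{-3}$. Combine this with (10) and take a union bound over the $M^2$ pairs. ∎

## 5 Conclusion

In a first-order network, an edge can be tested at the minimax rate using only local sparsity and local bounds on the weights. In higher-order models this remains true at the top lag. At lower lags, exponential growth is a real obstruction.

Several questions remain. We have no algorithm that is polynomial in both $M$ and $s$ for arbitrary dynamics. When the noise scales are unknown, our confidence regions concern $A(\ell)_{ij}/\sigma_i^2$ rather than $A(\ell)_{ij}$. We have not studied finite-sample behavior by simulation. Extensions to heavy-tailed or cross-correlated noise, and to hidden nodes inside the blankets, are open.

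## References

- Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *NeurIPS*.
- Adamek, R., Smeekes, S. and Wilms, I. (2023). Lasso inference for high-dimensional time series. *J. Econometrics*.
- Ball, K. (1993). The reverse isoperimetric problem for Gaussian measure. *Discrete Comput. Geom.*
- Basu, S. and Michailidis, G. (2015). Regularized estimation in sparse high-dimensional time series models. *Ann. Statist.*
- Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.*
- Chen, F., Qian, J., Rakhlin, A. and Zhivotovskiy, N. (2026). Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628.
- Deb, N., Kim, Y. and Basu, S. (2026). Inference for high-dimensional sparse spectral precision matrices. arXiv:2606.07986.
- Deshpande, Y., Javanmard, A. and Mehrabi, M. (2019). Online debiasing for adaptively collected high-dimensional data with applications to time series analysis. arXiv:1911.01040.
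- Dufour, J.-M. and Torrès, O. (2000). Markovian processes, two-sided autoregressions and finite-sample inference for stationary and nonstationary autoregressive processes. *J. Econometrics*.
- Fang, X. (2014). A multivariate CLT for bounded decomposable random vectors with the best known rate. arXiv:1408.0508.
- Fattahi, S., Matni, N. and Sojoudi, S. (2019). Learning sparse dynamical systems from a single sample trajectory. arXiv:1904.09396.
- Gao, Z., Lee, J. H., Mei, Z. and Shi, Z. (2024). Econometric inference for high dimensional predictive regressions. Preprint.
- Goldberg, P. and Jerrum, M. (1995). Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Machine Learning*.
- Hecq, A., Margaritella, L. and Smeekes, S. (2023). Inference in non-stationary high-dimensional VARs. arXiv:2302.01434.
- Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*
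- Holberg, C. and Ditlevsen, S. (2023). Uniform inference for cointegrated vector autoregressive processes. arXiv:2306.03632.
- Janková, J. and van de Geer, S. (2015). Confidence intervals for high-dimensional inverse covariance estimation. *Electron. J. Stat.*
- Krampe, J., Kreiss, J.-P. and Paparoditis, E. (2018). Bootstrap based inference for sparse high-dimensional time series models. arXiv:1806.11083.
- Liu, W. and Luo, X. (2015). Fast and adaptive sparse precision matrix estimation in high dimensions. *J. Multivariate Anal.*
- Magdalinos, T. and Petrova, K. (2022). Uniform and distribution-free inference with general autoregressive processes. Working paper.
- Misra, S., Vuffray, M. and Lokhov, A. (2020). Information theoretic optimal learning of Gaussian graphical models. *COLT*.
- Neykov, M., Ning, Y., Liu, J. S. and Liu, H. (2018). A unified theory of confidence regions and testing for high-dimensional estimating equations. *Statist. Sci.*
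- Ning, Y. and Liu, H. (2017). A general theory of hypothesis tests and confidence regions for sparse high dimensional models. *Ann. Statist.*
- Ogawara, M. (1951). A note on the test of serial correlation coefficients. *Ann. Math. Statist.*
- Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields*.
- Phillips, P. C. B. and Magdalinos, T. (2013). Inconsistent VAR regression with common explosive roots. *Econometric Theory*.
- Ren, Z., Sun, T., Zhang, C.-H. and Zhou, H. H. (2015). Asymptotic normality and optimalities in estimation of large Gaussian graphical models. *Ann. Statist.*
- Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.*
- Sarkar, T. and Rakhlin, A. (2019). Near optimal finite time identification of arbitrary linear dynamical systems. *ICML*.
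- Simchowitz, M., Mania, H., Tu, S., Jordan, M. I. and Recht, B. (2018). Learning without mixing: towards a sharp analysis of linear system identification. *COLT*.
- Toda, H. Y. and Yamamoto, T. (1995). Statistical inference in vector autoregressions with possibly integrated processes. *J. Econometrics*.
- Warren, H. E. (1968). Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.*
- Zheng, L. and Raskutti, G. (2018). Testing for high-dimensional network parameters in auto-regressive models. arXiv:1812.03659.

## Appendix A. Proof of Lemmas in Section 4

### A.1 Proof of Lemma 4.1

Append a coordinate equal to 1 to $\xi$, the column $m_h$ to $L_h$, and a zero column to $U$. We keep the same names. Now $x_h=L_h\xi$ and $\mathbb E\xi\xi^\top=I$, while $u=U\xi$ and $L_hU^\top$ are unchanged.

We use two known results. First, for any fixed square matrix $H$ and any $z>0$,

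$$\mathbb P\Big(|\xi^\top H\xi-\operatorname{tr}H|>C\big(\|H\|_F\sqrt z+\|H\|z\big)\Big)\le4e^{-z}. \tag{13}$$

This is the Hanson–Wright inequality (Rudelson and Vershynin, 2013). The appended coordinate adds only a linear form with coefficient norm at most $2\|H\|_F$, which has a sub-Gaussian tail.

Second, $\nu\ge k$ real polynomials of degree at most $\Delta$ in $k$ variables realize at most $(8e\Delta\nu/k)^k$ sign patterns in $\{-,0,+\}^\nu$ (Warren, 1968; in this form, Goldberg and Jerrum, 1995).

**Step 1: three bounded matrices.** Put

$$Q_h=(I+L_hL_h^\top)^{-1},\qquad P_h=I-Q_h,$$

$$H_1(h)=U^\top P_hU,\qquad H_2(h)=L_h^\top Q_hL_h,\qquad H_3(h)=U^\top Q_hL_h.$$

The singular value decomposition of $L_h$ shows that

$$\|H_l(h)\|\le1,\qquad\|H_l(h)\|_F^2\le\operatorname{tr}P_h,\qquad\operatorname{tr}H_1(h)\le\operatorname{tr}H_2(h)=\operatorname{tr}P_h.$$

Let $R=C_1y$, with $C_1$ to be chosen, and let $\mathcal S=\{h:\operatorname{tr}P_h\le R\}$.

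**Step 2: covering.** The rows of $U$ and of all the $L_h$ lie in a fixed subspace of dimension at most $N_0=(k+1)n\le3n^2$. Let $\Pi$ be the orthogonal projection onto it, so that $H_l(h)=\Pi H_l(h)\Pi$.

In an orthonormal basis of this subspace, each entry of each $H_l(h)$ lies in $[-1,1]$. By Cramer's rule it has the form $f(h)/g(h)$, where $g(h)=\det(I+L_hL_h^\top)>0$ and both polynomials have degree at most $2n$.

Consider the polynomials $f-\gamma g$, for all entries and all $\gamma\in N_0^{-2}\mathbb Z\cap[-1,1]$. There are at most $9N_0^4$ of them. They therefore realize at most $e^{C_0k\log(2n)}\le e^{C_0y}$ sign patterns, with $C_0$ absolute.

If $h$ and $h'$ have the same pattern, then corresponding entries differ by at most $N_0^{-2}$. Consequently

$$\|H_l(h)-H_l(h')\|\le1/N_0,\qquad|\operatorname{tr}H_l(h)-\operatorname{tr}H_l(h')|\le1.$$

**Step 3: uniform concentration.** Choose one point of $\mathcal S$ for each pattern realized in $\mathcal S$. Apply (13) with $z=(C_0+1)y$ to the three matrices at each chosen point. Apply it also to $\Pi$ with $z=y$, which gives $\|\Pi\xi\|^2\le CN_0$. Passing from a chosen point to any point with the same pattern then costs at most a constant.

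Hence, with probability at least $1-Ce^{-y}$, for all $h\in\mathcal S$ and $l=1,2,3$,

$$|\xi^\top H_l(h)\xi-\operatorname{tr}H_l(h)|\le C\big(\sqrt{Ry}+y\big)\le R/2. \tag{14}$$

The last inequality holds once $C_1$ is large enough, depending only on $\tau$.

**Step 4: conclusion.** Assume (14) and fix any $h$. The desired inequality is homogeneous in $h$. As $\gamma$ runs from $0$ to $\infty$, $\operatorname{tr}P_{\gamma h}$ increases continuously from $0$ toward $\operatorname{rank}L_h$.

Suppose first that $\operatorname{rank}L_h>R$. Rescale $h$ so that $\operatorname{tr}P_h=R$. Then (14) gives

$$\|P_hu\|^2\le u^\top P_hu\le\tfrac32R,\qquad\|x_h\|^2\ge x_h^\top Q_hx_h\ge\tfrac12R,$$

$$\big|\langle u,Q_hx_h\rangle-\operatorname{tr}(Q_hL_hU^\top)\big|\le\tfrac12R\le\sqrt{R/2}\,\|x_h\|.$$

Also $|\operatorname{tr}(P_hL_hU^\top)|\le R\|L_hU^\top\|$. Since $P_h+Q_h=I$, these bounds yield

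$$\big|\langle u,x_h\rangle-\operatorname{tr}(L_hU^\top)\big|\le2\sqrt R\,\|x_h\|+R\,\|L_hU^\top\|.$$

Suppose instead that $\operatorname{rank}L_h\le R$. Then $\gamma h\in\mathcal S$ for every $\gamma$. As $\gamma\to\infty$, $P_{\gamma h}$ tends to the orthogonal projection onto the range of $L_h$, which contains $x_h$. So (14) for $H_1$ gives $|\langle u,x_h\rangle|\le\sqrt{3R/2}\,\|x_h\|$. The rank bound gives $|\operatorname{tr}(L_hU^\top)|\le R\|L_hU^\top\|$. The same inequality follows. ∎

### A.2 Proof of Lemma 4.2(a)

Condition on the initial values, and let $\xi$ stack $\epsilon_1,\dots,\epsilon_{T+p}$. Then $\mathbf Zh=L_h\xi+m_h$, with $L_h$ and $m_h$ linear in $h$.

For $0\le l\le3p$, write $v^{(l)}=(v_{t-l,j})_{t=w}^T=U_l\xi$. The matrix $U_l$ is a sum of $p+1$ matrices with orthogonal rows, whose norms are $\|B_ke_j\|$. So $\|U_l\|\le K$. By (4),

$$(L_hU_l^\top)_{t,t'}=\sum_{l'=0}^{3p}h[(l',j)]\,\mathbf 1\{t-l'=t'-l\}.$$

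This matrix has trace $n\,h[(l,j)]$. Its norm is at most $\kappa(h)=\sum_{l'}|h[(l',j)]|$.

Apply Lemma 4.1 to $U_l/K$ for each $l$ and each set of $\min(2s,M)$ nodes, with $k\le2ws$ and $y=Cr$. There are at most $M^{2s}$ such sets. With probability at least $1-C(MT)^{-3}$, all admissible $h$ and all $l$ satisfy

$$\big|\langle v^{(l)},\mathbf Zh\rangle-n\,h[(l,j)]\big|\le C\sqrt r\,\|\mathbf Zh\|+Cr\,\kappa(h). \tag{15}$$

By (13), we may also assume $\|v^{(l)}\|\le C\sqrt n$ for all $l$. Summing (15) over $l$ and using Cauchy–Schwarz gives

$$n\,\kappa(h)\le C\sqrt n\,\|\mathbf Zh\|+Cr\,\kappa(h).$$

Since $r\le cT$, we get $\kappa(h)\le C\|\mathbf Zh\|/\sqrt n$. The last term of (15) is thus at most $C\sqrt r\,\|\mathbf Zh\|$. Finally, $u_a=v^{(m)}$ because $m\ge p$. ∎

### A.3 Proof of Lemma 4.2(b)

We use Theorem 1 of Abbasi-Yadkori, Pál and Szepesvári (2011). Let $\nu_t$ be predictable vectors, let $\zeta_t$ be adapted scalars with conditional scale factor $\tau'$, and put $V=I+\sum_t\nu_t\nu_t^\top$. Then with probability at least $1-e^{-z}$,

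$$\Big\|V^{-1/2}\sum_t\zeta_t\nu_t\Big\|^2\le\tau'^2(\log\det V+2z). \tag{16}$$

Let $\mathcal F_t$ be generated by the initial values and $\epsilon_1,\dots,\epsilon_t$. Put $\xi_t=(\epsilon_t^\top,\dots,\epsilon_{t-3p}^\top)^\top$. By (2),

$$Z_t=\mu_t+\mathbf B_w^{-1}\xi_t,$$

where $\mu_t$ is $\mathcal F_{t-w}$-measurable and $\mathbf B_w$ is a triangular block Toeplitz matrix with $\|\mathbf B_w\|\le\beta$. By Markov's inequality, outside probability $(MT)^{-3}$,

$$\beta^2\sum_t\|\mu_t\|^2\le w(MT)^3e^G. \tag{17}$$

Fix a set of $\min(2s,M)$ nodes, and let $S$ be the set of their sites. Let $\Sigma=\operatorname{Cov}((\mathbf B_w^{-1}\xi_t)_S)$, which satisfies $\Sigma\succeq\beta^{-2}I$. Define

$$y_t=\Sigma^{-1/2}(\mathbf B_w^{-1}\xi_t)_S,\qquad\nu_t=\Sigma^{-1/2}(\mu_t)_S,\qquad g=\Sigma^{1/2}h_S.$$

For $h$ supported on $S$, we have $Z_t^\top h=(\nu_t+y_t)^\top g$. The vector $y_t$ is isotropic, and its unit projections have scale factor $\tau$. By (5), $\mathbb E[u_{t,a}y_t^\top g]=h[a]$.

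Now restrict all sums to one residue class of $t$ modulo $w$, which has $n'\asymp n$ elements. Along this class the pairs $(y_t,u_{t,a})$ are i.i.d. and independent of the past, and $\nu_t$ is predictable. By (17), $\log\det V\le Cr$.

Apply (16) with $\zeta_t=u_{t,a}$, and with $\zeta_t=y_t^\top g'$ for $g'$ in a $1/4$-net of the unit sphere. Apply Bernstein's inequality on the same net, which has at most $9^{2ws}$ points. On (17), and outside probability $C(MT)^{-3}M^{-2s}$, we obtain

$$\Big\|V^{-1/2}\sum u_{t,a}\nu_t\Big\|+\Big\|V^{-1/2}\sum\nu_ty_t^\top\Big\|\le C\sqrt r,$$

$$\Big\|\sum(y_ty_t^\top-I)\Big\|+\Big\|\sum(u_{t,a}y_t-\mathbb Eu_{t,a}y_t)\Big\|\le C\sqrt{nr}.$$

Put $\Delta^2=\sum(\nu_t^\top g)^2+n'\|g\|^2$, so that $g^\top Vg\le\Delta^2$. Since $r\le cT$,

$$\sum(Z_t^\top h)^2\ge\Delta^2-C\sqrt{nr}\,\|g\|^2-C\sqrt r\,\|g\|\Delta\ge\Delta^2/2.$$

Moreover,

$$\Big|\sum\big(u_{t,a}Z_t^\top h-h[a]\big)\Big|\le C\sqrt r\,\Delta+C\sqrt{nr}\,\|g\|\le C\sqrt r\,\|\mathbf Zh\|.$$

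Sum over the $w$ classes and take a union bound over the node sets. This proves (8). The lower bound on $\|\mathbf Zh\|^2$ follows from $\Delta^2\ge n'\|h\|^2/\beta^2$. ∎

### A.4 Proof of Lemma 4.3

Let $\mathcal L$ be the objective in (7), and assume (8) for all sites in use. Every feasible point has the form $\phi_a+\delta$, with $\delta$ supported on at most $2s$ nodes. For such a point,

$$\mathcal L(\phi_a+\delta)-\mathcal L(\phi_a)=\tfrac12\|\mathbf Z\delta\|^2+\langle u_a,\mathbf Z\delta\rangle-n\,\delta[a]\ge\tfrac12\|\mathbf Z\delta\|^2-C\sqrt r\,\|\mathbf Z\delta\|.$$

So on each of finitely many subspaces, $\mathcal L$ is a convex quadratic that is bounded below. A minimizer therefore exists. Since $\phi_a$ is feasible, every minimizer has $\|\mathbf Z\delta_a\|\le C\sqrt r$. Applying (8) at site $b$ with $h=\delta_a$ gives the second bound. ∎

### A.5 Proof of Lemma 4.4

Each $u_{t,a}$ has scale factor at most $\tau K$. So $\psi_t$ is sub-exponential with constant parameters, and $\Gamma\preceq CI$.

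**Lower bound on $\Gamma$.** Given $\gamma\in\mathbb R^d$, let $\Xi_\ell$ be the matrix with entries $\gamma[(i,j,\ell)]$ at the tested positions and zeros elsewhere. For the two-sided test, put $E_k=B_k\Xi_p$ for $0\le k\le p$. For the one-sided test, put $E_k=B_0\Xi_k$ for $1\le k\le p$. In the respective cases,

$$\gamma^\top\psi_t=\sum_{k,m=0}^p\epsilon_{t-p+k}^\top E_kB_m^\top\epsilon_{t-2p+m},\qquad\gamma^\top\psi_t=\sum_{k=1}^p\sum_{m=0}^k\epsilon_t^\top E_kB_m^\top\epsilon_{t-k+m}.$$

Consider $\sum_t\gamma^\top\psi_t$ away from the ends of the sample, and let $k$ be in the stated range. The products of noise vectors at time gap $q+k\ge1$ have coefficient matrix

$$\Theta_k=\sum_{m=0}^{p-k}E_{k+m}B_m^\top.$$

Products of two distinct noise variables are orthonormal, and they are uncorrelated with squares. Hence

$$\gamma^\top\Gamma\gamma=\lim_{n\to\infty}\frac1n\operatorname{Var}\sum_t\gamma^\top\psi_t\ \ge\ \sum_k\|\Theta_k\|_F^2.$$

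The columns of $E_k$ outside $J$ vanish. By (3), therefore, $\|E_kB_0^\top\|_F\ge\|E_k\|_F/K$ and $\|E_kB_m^\top\|_F\le C\|E_k\|_F$. Downward induction from $k=p$ gives $\sum_k\|E_k\|_F\le C\sum_k\|\Theta_k\|_F$.

Finally, the rows of $\Xi_\ell$ outside $J$ vanish, so $\|B_0\Xi_\ell\|_F\ge\|\Xi_\ell\|_F/K$. Thus $\|\gamma\|\le K\sum_k\|E_k\|_F$, and $\Gamma\succeq cI$.

**Normal approximation.** Theorem 2.1 of Fang (2014) has the following special case. Take a sum of $n$ centered, $m$-dependent vectors in $\mathbb R^d$, each of norm at most $\varrho$, and suppose the sum has identity covariance. Then its law is within $Cd^{1/4}m^2n\varrho^3$ of $\mathcal N(0,I_d)$ on convex sets.

We may assume that $n$ is large. Replace $\psi_t$ by $\psi_t\mathbf 1\{\|\psi_t\|\le C\log n\}$, where $C$ is chosen so that each term changes with probability at most $n^{-8}$. The truncated version of $W$ has mean $O(1/n)$ and covariance $I+O(1/n)$. Standardize it and apply Fang's bound with $\varrho=C\log n/\sqrt n$. The standardization changes the Gaussian law by $O(1/n)$ in total variation. This gives the stated rate.

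**Variance estimation.** Define $\tilde\Gamma$ like $\hat\Gamma$, with $\psi_t-\mathbb E\psi_t$ in place of $\hat\psi_t-\hat\psi_\bullet$. Use the same truncation, and apply Hoeffding's inequality along residue classes modulo $4p+1$. Outside probability $C/T$,

$$\|\tilde\Gamma-\Gamma\|\le\frac{C\log^{5/2}n}{\sqrt n},\qquad\sum_t\|\psi_t-\mathbb E\psi_t\|^2\le Cn.$$

By sub-Gaussian and Bernstein tail bounds, we may also assume

$$\max_{t,a}|u_{t,a}|\le C\sqrt{\log n},\qquad\Big\|\sum_t(\psi_t-\mathbb E\psi_t)\Big\|\le C\sqrt{n\log n}.$$

On the event (9),

$$\Big(\sum_t\|\hat\psi_t-\psi_t\|^2\Big)^{1/2}\le C\big(\sqrt{r\log n}+r\big)\le Cr.$$

Centering is an orthogonal projection. So the sequences $\hat\psi_t-\hat\psi_\bullet$ and $\psi_t-\mathbb E\psi_t$ are also within $Cr$ in $\ell_2$. By Cauchy–Schwarz, $\|\hat\Gamma-\tilde\Gamma\|\le C(r\sqrt n+r^2)/n\le C\eta$. ∎

## Appendix B. Proof of Theorem 3.3

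Theorems 3.1 and 3.2 use the estimator only through (9). It suffices to prove (9) with $r=\Lambda s\log(MT)\le cT$ and failure probability $C/T$.

Apply Lemma 4.2 with $s=1$ to the coordinate vectors. For every site $b$ in use, this gives

$$\|\mathbf Z^\top u_b-ne_b\|_\infty\le\lambda/2. \tag{18}$$

Next apply Lemma 4.2(b) with $s_1=\lfloor cT/\log(MT)\rfloor\ge2$. For a constant $c_1>0$, the matrix $H=\mathbf Z^\top\mathbf Z-c_1nI$ is nonnegative on $s_1$-sparse vectors.

We extend this to all vectors by the sampling argument of Oliveira (2016). Given $h\neq0$, let $\tilde h$ be the average of $s_1$ independent vectors, each equal to $\|h\|_1\operatorname{sign}(h[a])e_a$ with probability $|h[a]|/\|h\|_1$. Then

$$0\le\mathbb E\,\tilde h^\top H\tilde h\le(1-1/s_1)\,h^\top Hh+\Lambda T\|h\|_1^2/s_1.$$

Therefore

$$\|\mathbf Zh\|^2\ge c_1n\|h\|^2-C\Lambda\log(MT)\|h\|_1^2\qquad\text{for all }h. \tag{19}$$

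By (18), the penalized objective is coercive, so it has a minimizer. Let $S$ be the support of $\phi_a$, so that $|S|\le ws$, and write $\delta=\delta_a$. Comparing the objective at $\hat\phi_a$ and at $\phi_a$ gives

$$\|\mathbf Z\delta\|^2\le3\lambda\|\delta_S\|_1-\lambda\|\delta_{S^c}\|_1.$$

Hence $\|\delta\|_1\le4\sqrt{ws}\,\|\delta\|$, and (19) yields $\|\mathbf Z\delta\|^2\ge c_1n\|\delta\|^2/2$. It follows that $\|\mathbf Z\delta\|^2$ and $\lambda\|\delta\|_1$ are both at most $C\lambda^2s/n\le Cr$. Together with (18), this proves (9). ∎

## Appendix C. Proof of Theorems 3.4 and 3.5

### C.1 Proof of Theorem 3.4

Let $k=\lfloor s/2\rfloor-1$, $m=\lfloor(M-2)/4\rfloor$ and $N=T+2$. Put

$$\kappa^2=\frac{\log M}{36N},\qquad\nu=k\kappa^2\le\frac1{72},\qquad\vartheta=\frac\nu{1+\nu}.$$

Define $\kappa'\in(0,\kappa]$ by $2k\kappa'^2=2\nu-\nu^2/(1+\nu)$. Note that $\vartheta\ge c\,s\log M/T$.

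Besides $i$ and $j$, use four groups $Y,Y',V,V'$ of $m$ nodes each. Any remaining nodes are pure noise. Draw a uniformly random $k$-subset $S\subset\{1,\dots,m\}$. Below, each "noise" is a fresh standard Gaussian term. The groups $Y,Y'$ are pure noise, and

$$V_t=Y_{t-1}+\text{noise},\qquad V'_t=Y'_{t-1}+\text{noise},\qquad X_{t,j}=\kappa\sum_{l\in S}Y_{t-1,l}+\text{noise}.$$

Node $i$ follows

$$X_{t,i}=\begin{cases}\kappa'\sum_{l\in S}V'_{t-1,l}+\text{noise}&\text{under the null},\\[2pt]\vartheta X_{t-1,j}-\kappa\sum_{l\in S}V_{t-1,l}+\text{noise}&\text{under the alternative}.\end{cases}$$

These systems are nilpotent, hence stable, and they belong to $\Omega(s)$. Start them in their stationary laws. Define

$$\zeta_t=(Y_t,\,Y_t',\,V_{t+1}-Y_t,\,V'_{t+1}-Y'_t),\qquad y_t=(X_{t+1,j},\,X_{t+2,i}).$$

Given $S$, the pairs $(\zeta_t,y_t)$ are i.i.d. Apart from the unused nodes, the data are a function of $N$ of them.

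Under both hypotheses, $\zeta_t\sim\mathcal N(0,I)$, and a direct calculation gives $y_t\sim\mathcal N(0,\Sigma_0)$ with

$$\Sigma_0=\operatorname{diag}\big(1+\nu,\ 1+2\nu-\nu^2/(1+\nu)\big).$$

Let $\mathbb Q$ be the law with these marginals under which $\zeta_t$ and $y_t$ are independent.

Fix either hypothesis, and put $\Phi_S=\operatorname{Cov}(\zeta_t,\Sigma_0^{-1/2}y_t)$. This matrix consists of one fixed $4\times2$ block for each $l\in S$ and zeros elsewhere. The block has squared Frobenius norm at most $3\kappa^2$. Thus $\Phi_S^\top\Phi_{S'}$ is positive semidefinite, with trace at most $3\kappa^2|S\cap S'|\le1/2$.

Let $\mathcal R_S$ be the likelihood ratio of the $N$ pairs with respect to $\mathbb Q$. A Gaussian integral gives

$$\mathbb E_{\mathbb Q}\,\mathcal R_S\mathcal R_{S'}=\det(I_2-\Phi_S^\top\Phi_{S'})^{-N}\le e^{6N\kappa^2|S\cap S'|}=M^{|S\cap S'|/6}.$$

Average over independent $S$ and $S'$. The moment generating function of a hypergeometric variable is at most that of the corresponding binomial (Hoeffding, 1963). So the average is at most

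$$(1+kM^{1/6}/m)^k\le\exp(CM^{-1/6}).$$

Each of the two mixtures is therefore within $CM^{-1/12}$ of $\mathbb Q$ in total variation. The triangle inequality completes the proof. ∎

### C.2 Proof of Theorem 3.5

Put $\vartheta=\lambda-1/\lambda$ and $\omega^2=1-\lambda^{-2}$.

**Step 1: two scalar models with the same law.** For $\chi=\pm1$, consider

$$x_t=\chi\vartheta\,x_{t-1}+x_{t-2}+\epsilon_t+\delta(-\chi\lambda)^t,\qquad x_0=x_{-1}=0, \tag{20}$$

where $\delta\sim\mathcal N(0,\omega^2)$ is independent of the noise. We claim that the law of $(x_1,\dots,x_T)$ does not depend on $\chi$.

Take $\chi=1$. Write (20) as $\mathbf Bx=\epsilon+\delta g$, with $g_t=(-\lambda)^t$. The precision matrix of $x$ is

$$\mathbf B^\top\mathbf B-\gamma\,(\mathbf B^\top g)(\mathbf B^\top g)^\top,\qquad\gamma=\frac1{\omega^{-2}+\|g\|^2}=\frac{\lambda^2-1}{\lambda^{2T+2}}.$$

The matrix $\mathbf B^\top\mathbf B$ has bandwidth two. Its first off-diagonal vanishes, except for the entry $-\vartheta$ at position $(T-1,T)$.

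Since $1+\vartheta\lambda-\lambda^2=0$, we have $\mathbf B^\top g=g_T(0,\dots,0,-\lambda,1)^\top$. The entry $(T-1,T)$ of the precision matrix is therefore $-\vartheta+\gamma\lambda^{2T+1}=0$.

Thus all entries at odd distance from the diagonal vanish, and the law of $x$ is invariant under $x_t\mapsto(-1)^tx_t$. This map turns (20) with $\chi=1$ into (20) with $\chi=-1$, which proves the claim.

**Step 2: two nodes.** Let $H=I_2$ under the null, and $H=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ under the alternative. Let $f_1,f_2$ be orthonormal eigenvectors of $H$, with eigenvalues $\chi_1,\chi_2\in\{\pm1\}$. Starting from zero, let $Y_t=(X_{t,1},X_{t,2})$ follow

$$Y_t=\vartheta HY_{t-1}+Y_{t-2}+\epsilon_t+\sum_{k=1}^2\delta_k(-\chi_k\lambda)^tf_k,$$

with independent $\delta_k\sim\mathcal N(0,\omega^2)$.

By Step 1, the two coordinates of $Y$ in the basis $f_1,f_2$ are independent copies of one centered Gaussian process. This law is invariant under orthogonal changes of basis. So $Y$ has the same law under both hypotheses.

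**Step 3: generating the inputs inside the network.** Let

$$X_{t,3}=\lambda X_{t-1,3}+\epsilon_{t,3},\qquad X_{t,4}=-\lambda X_{t-1,4}+\epsilon_{t,4},$$

both started at $R=T^2\lambda^T$. In Step 2, replace $\lambda^t$ by $\lambda X_{t-1,3}/R$, and replace $(-\lambda)^t$ by $-\lambda X_{t-1,4}/R$. Given $\delta_1,\delta_2$, the result is a system of the form (1) that belongs to $\Omega(4)$ and satisfies the relevant hypothesis.

Each replacement has mean square error at most $T\lambda^{2T}/R^2=T^{-3}$. Conditionally on $\delta_1,\delta_2$ and on nodes 3 and 4, it only shifts the mean of the Gaussian noise driving $Y$. The average Kullback–Leibler divergence from the model of Step 2 is therefore at most $T^{-2}$. By Pinsker's inequality, the two mixtures are within $2/T$ of each other in total variation.

Finally, condition the priors on $|\delta_k|\le T$, at a further cost of at most $C/T$. Then $\beta\le C$. The homogeneous part of (20) has roots $\chi\lambda$ and $-\chi/\lambda$, so its impulse responses are at most $2\lambda^t$. Hence $\sum_t\mathbb E\|X_t\|^2\le(CT)^C\lambda^{CT}$, which gives the stated bound on $G$. ∎
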